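\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Strongly irreducible subshifts without periods]{On the absence of periods in strongly irreducible sofic subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\geq 2$. We prove that every strongly irreducible subshift over $\Z^d$ with more than one configuration contains a strongly irreducible subshift, of almost the same entropy, on which $\Z^d$ acts freely. The smaller subshift is sofic whenever the larger one is. In particular, there is a strongly irreducible sofic subshift of $\{0,1\}^{\Z^d}$ in which no configuration has a nonzero period. This is impossible for $d=1$ and, in every dimension, for subshifts of finite type. We also show that a finitely presented amenable group admits a nonempty strongly irreducible subshift without periodic configurations if and only if it is not virtually cyclic.
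\end{abstract}
\maketitle

\section{Introduction}

Periodic orbits of a dynamical system are often produced by gluing: a piece of orbit is joined to a copy of itself, and the operation is repeated. One therefore expects a system in which pieces of orbits can be glued freely to have many periodic points. This paper shows how completely that expectation fails for actions of $\Z^d$ with $d\geq2$, even for systems that are described by finitely many local rules. We begin with the terminology.

Let $G$ be a group and $A$ a finite set. The compact space $A^G$ of \emph{configurations} carries the shift action $gx(h)=x(g^{-1}h)$, and its closed invariant subsets are the \emph{subshifts}. A \emph{period} of a configuration is an element of its stabilizer. A configuration is \emph{periodic} if its orbit is finite, and a subshift is \emph{free} if all of its configurations have trivial stabilizer. Over $\Z^d$ with $d\ge2$, freeness is a much stronger property than the absence of periodic configurations.

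A subshift is \emph{of finite type} if it is defined by forbidding finitely many patterns. It is \emph{sofic} if it is the image of a subshift of finite type, called a \emph{cover}, under a continuous equivariant map. A subshift $X$ is \emph{strongly irreducible} if there is a finite set $\Delta\subset G$ with the following property: for all $x_1,x_2\in X$ and all finite sets $\Omega_1,\Omega_2\subset G$ with $\Omega_1\Delta^{-1}\cap\Omega_2=\varnothing$, some $x\in X$ agrees with $x_1$ on $\Omega_1$ and with $x_2$ on $\Omega_2$. We write $X|_\Omega$ for the set of restrictions to $\Omega$ of the configurations of $X$, and $h(X)$ for the topological entropy.

Our main result is the following.

\begin{theorem}\label{t:main}
Let $d\geq2$, let $A$ be a finite set, and let $W\subset A^{\Z^d}$ be a strongly irreducible subshift with more than one configuration. Let $\Omega\subset\Z^d$ be finite and let $\varepsilon>0$. Then there is a nonempty subshift $X\subset W$ such that
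\begin{enumerate}[\rm (i)]
\item $X$ is strongly irreducible;
\item $X$ is free;
\item $X$ is the intersection of $W$ with a sofic subshift, so that $X$ is sofic if $W$ is sofic;
\item $X|_\Omega=W|_\Omega$ and $h(X)>h(W)-\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:free}
For every $d\geq2$, there is a nonempty subshift $X\subset\{0,1\}^{\Z^d}$ which is strongly irreducible, sofic and free. No nonempty strongly irreducible subshift of finite type admits a continuous equivariant map into $X$. In particular, $X$ has no strongly irreducible cover.
\end{corollary}

\begin{corollary}\label{c:groups}
Every finitely generated group containing $\Z^2$ admits a nonempty strongly irreducible sofic subshift which has no periodic configuration and whose automorphism group is not residually finite.
\end{corollary}

Neither the dimension nor the word ``sofic'' can be improved in Corollary \ref{c:free}. Over $\Z$, periodic configurations are dense in every strongly irreducible subshift, by a theorem of Bertrand \cite{bertrand} and Weiss \cite[Theorem 1.3]{cc}. In any dimension, a nonempty strongly irreducible subshift of finite type contains a configuration with a nonzero period (Proposition \ref{p:sft}). Over $\Z^2$ it even has dense periodic configurations, as Lightwood proved in \cite{lightwood}.

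Ceccherini-Silberstein and Coornaert \cite[Question 4]{cc} asked whether Lightwood's theorem holds without the finite type hypothesis. Hochman \cite{hochman} answered in the negative: for every $d\geq2$, he constructed a strongly irreducible subshift over $\Z^d$, on a large alphabet, with no periodic configuration. Salo \cite{salo} deduced that the automorphism group of a strongly irreducible subshift over $\Z^2$ need not be residually finite, which answered \cite[Question 5]{cc}. Hochman's theorem excludes finite orbits only. As far as we know, no free example was known in any dimension, nor any sofic example without periodic configurations. Whether there is an example of finite type without periodic configurations for $d\geq3$ (see \cite[Problem 7.5]{hochman}) is not settled here.

The general strategy of the proof comes from \cite{hochman}. Aperiodicity is witnessed by pairs of sites carrying different symbols. These pairs are organized in a certificate which is not written in the configuration, and a witness endangered by a gluing is moved into the gap, where symbols can be chosen freely. What is new is the certificate. Each witness lies in a nested sequence of thin boxes, and the only constraint between witnesses is that certain boxes of the same size stay apart. This makes it possible to move the two sites of a witness together, which gives freeness. It also leaves only a bounded number of objects per cell at each scale, which gives soficity.

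For finite orbits alone there is a much shorter argument, which also applies to groups that do not contain $\Z^2$. It shows exactly how far the theorem of Bertrand and Weiss extends among finitely presented amenable groups.

\begin{theorem}\label{t:amenable}
Let $G$ be a finitely presented amenable group. If $G$ is virtually cyclic, then periodic configurations are dense in every strongly irreducible subshift over $G$. Otherwise, there is a nonempty strongly irreducible subshift over $G$ without periodic configurations.
\end{theorem}

Section \ref{s:background} collects preliminary facts. The certificates, called scaffolds, are defined in Section \ref{s:scaffolds}. We glue them in Section \ref{s:gluing} and check them by local rules in Section \ref{s:sofic}. Theorem \ref{t:main} and its corollaries are deduced in Section \ref{s:main}, and Theorem \ref{t:amenable} is proved in Section \ref{s:amenable}. The last section contains remarks and open questions.

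\section{Background material}\label{s:background}

\subsection{Boxes and gaps}
Distances in $\Z^d$ are measured in the sup norm, and $e_1,\dots,e_d$ is the standard basis. A \emph{box} is a product of $d$ finite intervals of integers, called its \emph{sides}. The \emph{length} of a side is its cardinality. A \emph{cube} is a box whose sides have the same length. The \emph{corner} of a box is its point with the smallest coordinates.

Let $g\geq1$. A subshift $W\subset A^{\Z^d}$ has \emph{gap} $g$ if, for all $x_1,x_2\in W$ and all $E_1,E_2\subset\Z^d$ with $\dist(E_1,E_2)>g$, some $x\in W$ agrees with $x_t$ on $E_t$ for $t=1,2$. By compactness, a subshift is strongly irreducible if and only if it has some gap. Induction and compactness give the following.

\begin{lemma}\label{l:family}
Suppose that $W$ has gap $g$. Let $(E_i)$ be a family of subsets of $\Z^d$ at pairwise distance greater than $g$, and let $x_i\in W$. Then some $x\in W$ agrees with $x_i$ on $E_i$ for every $i$. \qed
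\end{lemma}

The next fact is well known.

\begin{proposition}\label{p:sft}
A nonempty strongly irreducible subshift of finite type $W\subset A^{\Z^d}$ contains a configuration with a nonzero period.
\end{proposition}

\begin{proof}
Let $g$ be a gap for $W$, and choose $r$ so that the forbidden patterns fit in a cube of side $r$. Put $H=\{p:0\leq p_1<r\}$ and $n=r+g$. Gluing a configuration with one of its translates gives $z\in W$ such that $z(p+ne_1)=z(p)$ for $p\in H$. The configuration with period $ne_1$ that agrees with $z$ on $\{0\leq p_1<n\}$ agrees with $z$ on $\{0\leq p_1<n+r\}$. It therefore contains no forbidden pattern.
\end{proof}

\subsection{Automatic configurations}
Let $b\geq2$. Every integer has a sequence of digits in base $b$, which ends in $0$'s or, for a negative integer, in $(b-1)$'s. We call a configuration $\Lambda$ on $\Z^d$ \emph{automatic} if $\Lambda(p)$ is computed by a finite automaton which reads the digits of $p_1,\dots,p_d$ simultaneously, starting from the least significant ones, and which halts for every $p$.

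We use Mozes' theorem \cite{mozes} in the following form; see \cite{as} for its statement in dimension $d$. Let $d\ge2$ and let $s$ be a substitution replacing each letter by a cube of side $b$. Then the configurations all of whose patterns occur in iterates of $s$ on letters form a sofic subshift.

\begin{lemma}\label{l:automatic}
If $d\geq2$, the orbit closure of an automatic configuration $\Lambda$ on $\Z^d$ is sofic.
\end{lemma}

\begin{proof}
Each value $\Lambda(p)$ is determined by finitely many digits of $p$. Hence every finite pattern of $\Lambda$ recurs periodically, and in particular occurs in $\N^d$. By Cobham's theorem in several variables \cite{salon}, \cite[Chapter 14]{allouche}, the restriction of $\Lambda$ to $\N^d$ is a letter-to-letter image of a fixed point of a substitution $s$ as above. We may assume that every letter occurs in this fixed point. The image of the subshift generated by $s$ has only patterns of $\Lambda$, and it contains $\Lambda$ by compactness. So it is the orbit closure of $\Lambda$.
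\end{proof}

\section{Scaffolds}\label{s:scaffolds}

In Sections \ref{s:scaffolds}--\ref{s:sofic} we fix $d\geq2$, a finite set $A$ and an integer $g\geq1$. Put
\[
N=4\cdot 9^d,\qquad M=2N+1,\qquad b=160M .
\]
Let $w_0$ be a power of $b$ with $w_0\geq 5gM$, and set
\[
w_j=b^jw_0,\qquad \ell_j=20Mw_j\qquad(j\geq0).
\]
Thus $w_{j+1}=8\ell_j$. We use four families of boxes.
\begin{itemize}
\item A \emph{$j$-cube} is a cube of side $w_j$.
\item A \emph{$j$-plate of kind $i$}, where $i\in\{1,2\}$, is a box whose $i$-th side has length $w_j$ and whose other sides have length $\ell_j$.
\item The \emph{$k$-frame} with center $c\in\Z^d$ is $c+[-3w_k,3w_k]^d$.
\item The \emph{dot} with center $u\in\Z^d$ is $u+[-g,g]^d$.
\end{itemize}
A family of $j$-cubes is \emph{spread} if, for some $i\in\{1,2\}$, the $i$-th coordinates of their corners differ pairwise by more than $4w_j$. A \emph{$k$-net} is a subset of $\Z^d$ which is maximal among the sets whose points are at pairwise distance greater than $w_k$. Every site is within distance $w_k$ of a $k$-net.

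Enumerate $\Z^d\setminus\{0\}$ as $u_1,u_2,\dots$, by increasing norm and then lexicographically. Put $v_k=\lfloor w_k/\|u_k\|\rfloor u_k$. As $\|u_k\|\leq k\leq w_k/2$, we have
\begin{equation}\label{e:vk}
4\ell_{k-1}\leq\|v_k\|\leq w_k .
\end{equation}

A \emph{strand of level $k\geq1$} is a sequence of boxes
\[
P_{-1}\subset P_0\subset\dots\subset P_k,
\]
where $P_{-1}$ is a dot, $P_j$ is a $j$-plate for $0\leq j<k$, and $P_k$ is a $k$-frame. We call $P_j$ its \emph{$j$-th box}, and the center of $P_{-1}$ its \emph{tip}. For $0\le j<k$, the \emph{color} of $P_j$ consists of its kind and of a vector $\sigma\in\{+,-\}^d$. Here $\sigma_m=+$ if and only if the midpoint of the $m$-th side of $P_j$ is at most the midpoint of the $m$-th side of $P_{j+1}$. There are $2^{d+1}$ colors.

\begin{definition}\label{d:scaffold}
Let $K\in\{1,2,\dots,\infty\}$. A \emph{scaffold of height $K$} consists of a $k$-net $C_k$ for each integer $k$ with $1\leq k\leq K$ and, for each $c\in C_k$, of a strand of level $k$ whose frame has center $c$. This strand and its translate by $v_k$ are the two strands of the \emph{probe} $(k,c)$. Strands belonging to different probes are regarded as distinct. We require the following.
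\begin{enumerate}[(S1)]
\item For every $j$, two $j$-plates of the same color that belong to distinct strands are at distance greater than $w_j$.
\item The dots of distinct strands are disjoint.
\end{enumerate}
The scaffold \emph{certifies} $x\in A^{\Z^d}$ if, for each probe, $x$ takes different values at the tips of its two strands. We denote by $Y$ the set of configurations certified by some scaffold of infinite height.
\end{definition}

\begin{lemma}\label{l:compact}
The set $Y$ is a free subshift. If $x_K$ is certified by a scaffold of height $K$ for each finite $K$, then every limit point of the sequence $(x_K)$ lies in $Y$.
\end{lemma}

\begin{proof}
For each $(k,c)$ there are finitely many possibilities: either $c\notin C_k$, or $c$ carries one of finitely many strands. All conditions in Definition \ref{d:scaffold} are conjunctions of conditions involving finitely many of these data and finitely many symbols. A diagonal argument gives the second assertion and shows that $Y$ is closed. It is clearly invariant. Finally, if $u_k$ were a period of some $x\in Y$, then $v_k$ would be a period too, contradicting the existence of a probe of level $k$.
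\end{proof}

Scaffolds of finite height $K$ will be built from the top down. At \emph{stage $j$}, where $0\leq j\leq K$, all the nets have been chosen, the boxes $P_j\subset\dots\subset P_k$ have been chosen for every probe of level $k\geq j$, and the chosen plates satisfy (S1).

\begin{lemma}\label{l:count}
At stage $j$, or in any scaffold, a cube of side $3w_j$ meets the $j$-th boxes of at most $N$ strands.
\end{lemma}

\begin{proof}
The cube is a union of $3^d$ $j$-cubes. By (S1), each of them meets at most one $j$-plate of each color. This accounts for at most $2\cdot6^d$ strands of level greater than $j$. The centers of the $j$-frames meeting the cube lie in a union of $9^d$ $j$-cubes. Each of these contains at most one point of $C_j$ and one point of $C_j+v_j$. This accounts for at most $2\cdot9^d$ strands of level $j$.
\end{proof}

\begin{lemma}\label{l:place}
Consider a construction at stage $j$ and a probe of level $k\geq j$. Let $Q$ be a $j$-cube contained in one of its two $j$-th boxes.
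\begin{enumerate}[\rm (a)]
\item Let $j\geq1$, and suppose that $(j-1)$-plates have already been chosen for some other probes. Let $Q_1,\dots,Q_M$ be a spread family of $(j-1)$-cubes in $Q$. Then the two $(j-1)$-plates of the probe can be chosen so that one of them contains some $Q_n$ and no new violation of {\rm(S1)} occurs.
\item Let $j=0$, and suppose that dots have already been chosen for some other probes. Then the two dots of the probe can be chosen so that one of them lies in $Q$ and no new violation of {\rm(S2)} occurs.
\end{enumerate}
\end{lemma}

\begin{proof}
The other $j$-th box of the probe contains $Q+v$, where $v=\pm v_k$.

(a) Put $w=w_{j-1}$, and let $i$ be a direction in which the family is spread. Each $Q_n$ lies in a $(j-1)$-plate $R_n\subset Q$ of kind $i$. The candidates for the two plates of the probe are the pairs $(R_n,R_n+v)$. By \eqref{e:vk}, we have $\dist(R_n,R_n+v)>w$.

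If two $(j-1)$-plates of kind $i$ are within distance $w$, then the $i$-th coordinates of their corners differ by less than $2w$. So a previously chosen plate of kind $i$ is within distance $w$ of at most one $R_n$. If it is, then the $j$-th box of its strand meets the cube of side $3w_j$ concentric with $Q$. By Lemma \ref{l:count}, at most $N$ indices $n$ are excluded in this way. At most $N$ more are excluded by the plates $R_n+v$. Since $M>2N$, a candidate remains.

(b) As $w_0\geq5gM$, the cube $Q$ contains $M$ dots whose centers are at pairwise distance greater than $4g$. Any dot meets at most one of them, and the same count applies.
\end{proof}

\begin{lemma}\label{l:exist}
There is a scaffold of infinite height.
\end{lemma}

\begin{proof}
For $j\geq1$, every $j$-cube contains a spread family of $M$ $(j-1)$-cubes. Start from arbitrary nets $C_1,\dots,C_K$. At each stage, apply Lemma \ref{l:place} to the countably many probes one after the other. This gives a scaffold of any finite height $K$, and we pass to a limit as in Lemma \ref{l:compact}.
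\end{proof}

\section{Gluing scaffolds}\label{s:gluing}

\subsection{Pure and mixed boxes}
Fix a partition $\Z^d=U_1\sqcup U_2$. We classify cubes by induction on the scale, in the manner of the hierarchical treatment of errors in \cite{drs}.

A $0$-cube is \emph{mixed} if it meets both $U_1$ and $U_2$. For $j\geq1$, a $j$-cube is \emph{mixed} if it contains a spread family of $M$ mixed $(j-1)$-cubes. A cube which is not mixed is \emph{pure}. A box whose sides have length at least $w_j$ is \emph{$j$-pure} if all the $j$-cubes it contains are pure. A $j$-plate or a $j$-frame is called \emph{pure} if it is $j$-pure, and \emph{mixed} otherwise.

\begin{lemma}\label{l:type}
One can assign a \emph{type} in $\{1,2\}$ to every $j$-pure box, for every $j\geq0$, in such a way that the following hold.
\begin{enumerate}[\rm (a)]
\item A $j$-pure box has the same type as each $j$-cube it contains.
\item A $0$-pure box of type $t$ is contained in $U_t$.
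\item If $j\geq1$, a pure $(j-1)$-plate contained in a $j$-pure box has the type of that box.
\item If $j\geq1$, two $j$-pure boxes containing a common cube of side $\ell_{j-1}$ have the same type.
\end{enumerate}
\end{lemma}

\begin{proof}
Any two $j$-cubes in a box are joined, inside the box, by a chain of translations by vectors $\pm e_m$. Moreover, a box with sides of length at most $w_j$ that lies in a $j$-pure box lies in one of its $j$-cubes. So it suffices to define the types of pure $j$-cubes, to check (b)--(d) for cubes, and to check that pure $j$-cubes differing by some $e_m$ have the same type.

A pure $0$-cube lies in some $U_t$, and we give it type $t$. Two $0$-cubes differing by $e_m$ intersect, which settles the case $j=0$.

Let $j\geq1$, put $w=w_{j-1}$ and $\ell=\ell_{j-1}$, and let $Q$ be a pure $j$-cube. For $i\in\{1,2\}$, let $B_i(Q)$ be the set of $i$-th coordinates of the corners of the mixed $(j-1)$-cubes in $Q$. A maximal subset of $B_i(Q)$ with pairwise differences greater than $4w$ has fewer than $M$ elements. Hence
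\begin{equation}\label{e:bad}
|B_i(Q)|\leq(M-1)(8w+1)<9Mw.
\end{equation}
Call a $(j-1)$-cube in $Q$ \emph{$i$-good} if the $i$-th coordinate of its corner is not in $B_i(Q)$. Such a cube is pure. A box in $Q$ whose $i$-th side has length $\ell$, and whose other sides have length at least $w$, contains $(j-1)$-cubes with $\ell-w+1>18Mw$ different $i$-th coordinates. By \eqref{e:bad}, it contains an $i$-good cube. In particular, there are $1$-good and $2$-good cubes.

The $i$-good cubes with a given $i$-th coordinate fill a slab of $Q$, and this slab is $(j-1)$-pure. A slab with $i=1$ and a slab with $i=2$ have a $(j-1)$-cube in common. By (a) at scale $j-1$, all good cubes therefore have the same type. We define it to be the type of $Q$.

A $(j-1)$-plate in $Q$ has a side of length $\ell$ in direction $1$ or $2$, so it contains a good cube. This gives (c). If two pure $j$-cubes $Q$ and $Q'$ contain a common cube of side $\ell$, then, since $|B_1(Q)\cup B_1(Q')|<18Mw$, this cube contains a $(j-1)$-cube which is $1$-good for both. This gives (d). Finally, (d) applies to $j$-cubes differing by $e_m$.
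\end{proof}

Part (c) is the reason for using thin plates: inside a pure box, a plate is never of the wrong type. The next lemma is the reason for using colors.

\begin{lemma}\label{l:color}
Let $j\geq1$. Suppose that two strands have $(j-1)$-plates of the same color at distance at most $w_{j-1}$. Then their $j$-th boxes contain a common cube of side $\ell_{j-1}$.
\end{lemma}

\begin{proof}
Put $\ell=\ell_{j-1}$ and fix a direction $m$. By symmetry, assume that $\sigma_m=+$. Let $p$ and $p'$ be the midpoints of the $m$-th sides of the two plates. Then $|p-p'|\leq2\ell$. The $m$-th sides of the two $j$-th boxes contain all integers in $[p,p+(w_j-1)/2]$ and in $[p',p'+(w_j-1)/2]$, respectively. As $w_j=8\ell$, these two intervals share $\ell$ consecutive integers.
\end{proof}

\subsection{Strong irreducibility}

\begin{proposition}\label{p:gluing}
Let $W\subset A^{\Z^d}$ be a subshift with gap $g$ and more than one configuration. Then $W\cap Y$ has gap $2(w_0+g)$.
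\end{proposition}

\begin{proof}
Let $x_1,x_2\in W\cap Y$ be certified by scaffolds $\Sc_1,\Sc_2$, with nets $C_k(\Sc_1)$ and $C_k(\Sc_2)$. Let $E_1,E_2$ be nonempty sets with $\dist(E_1,E_2)>2(w_0+g)$. Let $U_1$ be the set of sites within distance $w_0+g$ of $E_1$, and let $U_2$ be its complement. Then
\begin{equation}\label{e:far}
\dist(U_1,E_2)>w_0+g\quad\text{and}\quad\dist(U_2,E_1)>w_0+g.
\end{equation}
In particular, a mixed $0$-cube is at distance greater than $g$ from $E_1\cup E_2$.

Fix a finite $K$. We shall build a scaffold of height $K$ such that, at each stage $j$, every probe $(k,c)$ with $k\geq j$ is in one of the following two states.
\begin{itemize}
\item It is \emph{inherited from $\Sc_t$}, for some $t\in\{1,2\}$. This means that $c\in C_k(\Sc_t)$, that the boxes chosen so far are those of the probe $(k,c)$ of $\Sc_t$, and that both $j$-th boxes are pure of type $t$.
\item It is \emph{mobile}. This means that at least one of its two $j$-th boxes is mixed.
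\end{itemize}

\emph{Step 1: the nets.} Fix $k\leq K$, and call $c+[-2w_k,2w_k]^d$ the \emph{core} of $c$. Let $D_t$ be the set of $c\in C_k(\Sc_t)$ whose core is $k$-pure of type $t$. The cores of two points within distance $w_k$ contain a common $k$-cube, so $\dist(D_1,D_2)>w_k$. We can thus extend $D_1\cup D_2$ to a $k$-net $C_k$.

Let $c\in D_t$. Since $\|v_k\|\leq w_k$, both frames of the probe $(k,c)$ contain the core of $c$. So either one of them is mixed, or both are pure of type $t$.

Now let $c\in C_k\setminus(D_1\cup D_2)$, and suppose that the frame with center $c$ is pure, of type $t$ say. Choose $c'\in C_k(\Sc_t)$ with $\|c-c'\|\leq w_k$. The core of $c'$ lies in this frame, so $c'\in D_t\subset C_k$. As $c'\neq c$, this contradicts the definition of a net. Hence the frame is mixed.

Thus every probe of level $k$ is inherited or mobile at stage $k$.

\emph{Step 2: from stage $j\geq1$ to stage $j-1$.} First give every probe inherited from $\Sc_t$ its $(j-1)$-plates in $\Sc_t$. These keep their colors. By Lemma \ref{l:type}(c), each of them is mixed or pure of type $t$, so the probe remains inherited or becomes mobile.

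The plates chosen so far satisfy (S1). For two plates coming from the same $\Sc_t$, this holds in $\Sc_t$. For a plate from $\Sc_1$ and a plate from $\Sc_2$, the $j$-th boxes of their strands are pure of different types, so a violation of (S1) is excluded by Lemma \ref{l:color} and Lemma \ref{l:type}(d).

Next treat, one after the other, the probes that were mobile at stage $j$. One of the $j$-th boxes of such a probe contains a mixed $j$-cube, and this cube contains a spread family of $M$ mixed $(j-1)$-cubes. By Lemma \ref{l:place}(a), we can choose the plates of the probe so that (S1) still holds and one of them is mixed. The probe remains mobile.

\emph{Step 3: the dots.} At stage $0$, give every probe inherited from $\Sc_t$ its dots in $\Sc_t$. These lie in $U_t$ by Lemma \ref{l:type}(b), so the dots chosen so far are pairwise disjoint. Then use Lemma \ref{l:place}(b) to give each mobile probe two dots, one of which lies in a mixed $0$-cube. Call the center of that dot the \emph{free tip} of the probe. It is at distance greater than $g$ from $E_1\cup E_2$. We now have a scaffold of height $K$.

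\emph{Step 4: the symbols.} Let $T$ be the set of tips, and let $T_t$ be the set of tips within distance $g$ of $E_t$. Distinct tips are at distance greater than $2g$, by (S2). We assign a symbol $\alpha(u)$ to each tip $u$.

At both tips of a probe inherited from $\Sc_t$, put $\alpha=x_t$. The two values are different because $\Sc_t$ certifies $x_t$. By \eqref{e:far}, neither tip lies in $T_{3-t}$. For a mobile probe, let $u$ be the tip other than the free one. Put $\alpha(u)=x_2(u)$ if $u\in T_2$, and $\alpha(u)=x_1(u)$ otherwise. Give the free tip a symbol which occurs in $W$ and differs from $\alpha(u)$.

Then $\alpha=x_t$ on $T_t$ for $t=1,2$. The sets $E_1\cup T_1$ and $E_2\cup T_2$ and the singletons $\{u\}$, for $u\in T\setminus(T_1\cup T_2)$, are at pairwise distance greater than $g$. By Lemma \ref{l:family}, some $z_K\in W$ agrees with $x_1$ on $E_1$, with $x_2$ on $E_2$, and with $\alpha$ on $T$. Our scaffold certifies $z_K$.

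By Lemma \ref{l:compact}, any limit point of $(z_K)$ lies in $W\cap Y$, and it agrees with $x_t$ on $E_t$ for $t=1,2$.
\end{proof}

\section{Soficity}\label{s:sofic}

We first isolate a criterion for soficity. Its proof uses Robinson's device of computing on sparse rows and columns \cite{robinson}. Much more general results of this kind are obtained by fixed-point constructions \cite{drs,cgpv}, but the case we need has a short direct proof.

A \emph{grid} is a sequence of partitions of $\Z^d$, each refining the next, where the partition of \emph{rank} $n\geq0$ consists of the translates by $b^n\Z^d$ of a cube of side $b^n$. These cubes are the \emph{cells}. In the \emph{standard} grid, the corners of the cells of rank $n$ lie in $b^n\Z^d$. The \emph{neighbors} of a cell $Q$ of rank $n\geq1$ are the cells $Q+b^n\delta$ with $\delta\in\Z^d$ and $\|\delta\|\leq b$, including $Q$ itself. Its \emph{children} are the $b^d$ cells of rank $n-1$ that it contains.

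Fix a one-tape Turing machine and an integer $C\geq1$. A \emph{labeling} of a grid \emph{over} $x\in A^{\Z^d}$ assigns the letter $x(u)$ to each cell $\{u\}$ of rank $0$, and a word of length at most $C2^n$ over a fixed finite alphabet to each cell of rank $n\geq1$. The \emph{input} of a cell of rank $n\geq1$ is the tape of length $C2^n$ which carries the labels of its neighbors and of its children on separate tracks, padded on the right with blanks. The labeling is \emph{valid} if, for all $n\geq1$, the machine accepts the input of each cell of rank $n$ in fewer than $C2^n$ steps.

\begin{lemma}\label{l:criterion}
Let $V\subset A^{\Z^d}$. Suppose that the standard grid has a valid labeling over each $x\in V$, and that $x\in V$ whenever some grid has a valid labeling over $x$. Then $V$ is a sofic subshift.
\end{lemma}

\begin{proof}
Say that an integer has \emph{rank} $n\geq1$ and \emph{address} $\alpha\in\{1,2\}^{n-1}$ if its digits in base $b$, read from the least significant one, begin with $\alpha0$. An integer has at most one rank. Each interval $[qb^n,(q+1)b^n)$ contains exactly one integer of rank $n$ with a given address, and we order the addresses as these integers are ordered. For a standard cell $Q$ of rank $n\geq1$ and for $i\in\{1,2\}$, define the \emph{sheet}
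\[
H_i(Q,\alpha)=\{p\in Q: p_i\text{ has rank $n$ and address }\alpha\}.
\]
For fixed $i$, the sheets are pairwise disjoint.

Cut the input of $Q$ into $2^{n-1}$ blocks $I(Q,\alpha)$ of length $2C$, indexed in order by the addresses. These blocks range over a finite set. We write $I(Q,\alpha)$ on $H_1(Q,\alpha)$ in one layer and on $H_2(Q,\alpha)$ in another. The following rules say exactly that the symbols in these two layers come from a valid labeling over $x$.
\begin{enumerate}[(R1)]
\item The symbol is constant on each sheet, and the symbols on $H_1(Q,\alpha)$ and $H_2(Q,\alpha)$ agree where these sheets meet.
\item Let $Q'=Q+b^ne_m$ and $i\neq m$. The sheets $H_i(Q,\alpha)$ and $H_i(Q',\alpha)$ are adjacent. Where they touch, any two neighbor tracks that refer to the same cell agree.
\item Let $Q$ have rank $n+1\geq2$, and let $Q'$ be the child with the same corner. All children of $Q$ are neighbors of $Q'$, and $H_1(Q',\alpha)$ meets $H_2(Q,\alpha1)$. Where they meet, the children tracks of $I(Q,\alpha1)$ equal the corresponding neighbor tracks of $I(Q',\alpha)$. The children tracks of $I(Q,\alpha2)$ are blank. If $Q$ has rank $1$, its children tracks carry the letters of $x$ on $Q$.
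\item In each plane parallel to $e_1$ and $e_2$ that meets a cell $Q$ of rank $n$, the sites of $Q$ at which both $p_1$ and $p_2$ have rank $n$ form a square array of side $2^{n-1}$. This array carries, in a further layer, the space-time diagram of an accepting computation, cut into $2C\times2C$ blocks. Its initial tape is read from the sheets $H_1(Q,\alpha)$.
\end{enumerate}
For (R4), encode the blocks as Wang tiles in the usual way. A row or a column of the plane meets arrays of only one rank. So the colors of the tiles can be passed along rows and columns, from each point of an array to the next, without interference.

All these rules are local once each site $p$ is marked with the following information:
\begin{itemize}
\item the last digits of $p_1,\dots,p_d$;
\item for $i=1,2$, whether $p_i$ has a rank $n$ and, if so, whether $n=1$, whether its address is the first one, is the last one or ends in $2$, and which coordinates of $p$ are divisible by $b^n$;
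\item whether $p_1$ and $p_2$ have the same rank, and whether they have the same address;
\item whether $p$ lies in one of the intersections $H_1(Q',\alpha)\cap H_2(Q,\alpha1)$ of (R3).
\end{itemize}
A finite automaton reading digits computes these marks. It halts because every integer has a digit outside $\{1,2\}$. So the marks form an automatic configuration $\Lambda$, whose orbit closure is sofic by Lemma \ref{l:automatic}.

Consider the triples formed by a configuration $x$, an element $\Lambda'$ of this orbit closure, and auxiliary layers obeying the local rules. They form a sofic subshift. Its projection to the first coordinate contains $V$, as we see by taking $\Lambda'=\Lambda$.

Conversely, let $x$ belong to the projection. On any finite window, $\Lambda'$ agrees with a translate of $\Lambda$. Hence, for every $n$, there is a grid with a partial labeling over $x$ which is valid at all cells of rank at most $n$ within distance $b^n$ of the origin. For each rank there are finitely many partitions and finitely many labels. A diagonal argument therefore gives a valid labeling of some grid over $x$, so that $x\in V$.
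\end{proof}

\begin{proposition}\label{p:sofic}
The subshift $Y$ is sofic.
\end{proposition}

\begin{proof}
Write $w_0=b^{n_0}$, so that cells of rank $n_0+j$ are $j$-cubes. A \emph{$j$-record} consists of a symbol of $A$ and a chain $P_{-1}\subset P_0\subset\dots\subset P_j$. Here $P_{-1}$ is a dot, whose center is again called the tip, and each $P_i$ with $i\geq0$ is an $i$-plate, except that $P_j$ may be a $j$-frame if $j\geq1$. In the latter case the record also carries a flag $0$ or $1$.

The label of a cell of rank $n\geq1$ contains the number $n$. If $n\leq n_0$, it contains the restriction of $x$ to the cell. If $n=n_0+j$ with $j\geq0$, it contains a list of at most $N$ $j$-records whose tips are distinct and lie in the cell. Coordinates are written in binary, relative to the corner of the cell. The machine checks this syntax, and checks $n$ and the restriction of $x$ against the children. At rank $n_0+j$ it also checks the following conditions on the listed $j$-records.
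\begin{enumerate}[(C1)]
\item If $j=0$, the symbol of each record is the value of $x$ at its tip, and distinct records have disjoint dots.
\item If $j\geq1$, deleting $P_j$ and the flag from a record gives a $(j-1)$-record listed in a child. Moreover, $(j-1)$-plates of the same color in distinct $j$-records are at distance greater than $w_{j-1}$.
\item If $j\geq1$, the frames of the records with flag $0$ have distinct centers, which form a $j$-net. For each such record, the translate of its chain by $v_j$ is listed with flag $1$ and with a different symbol.
\end{enumerate}
Each instance of these conditions involves only records whose tips are within distance $7w_j$ of some cell, so it can be checked on the input of that cell. The vector $v_j$ is computable in time polynomial in $j$. The covering property of a net asks whether a cell is covered by a bounded number of given cubes, which is decided by comparing their coordinates. Thus labels of the prescribed form have length $O(n^2)$, and the checks take time polynomial in $n$. We choose $C$ so that $C2^n$ exceeds both bounds for all $n$.

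Let $x\in Y$. In each standard cell of rank $n_0+j$, list the truncations of the strands of level at least $j$ whose tips lie in the cell, together with the values of $x$ at these tips. Give flag $0$ to the frame centered at $c$ in a probe $(j,c)$, and flag $1$ to the other one. By Lemma \ref{l:count} there are at most $N$ records per cell, and the labeling is valid.

Conversely, consider a valid labeling of some grid over $x$. By (C3), the records with flag $0$ and their translates define nets and probes of all levels. By (C2), all truncations of their strands are listed.

Distinct strands have distinct tips. Indeed, if strands of levels $k\leq k'$ have the same tip, then their $k$-records are equal. This record ends in a frame, so $k=k'$ and the two strands coincide. Hence distinct strands have distinct $j$-records whenever both have level at least $j$. Now (C2) gives (S1), and (C1) gives (S2). By (C1)--(C3), the resulting scaffold certifies $x$. We conclude by Lemma \ref{l:criterion}.
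\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

Let $g$ be a gap for $W$. Choose $w_0$ so large that the number
\[
\eta=N(2g+1)^dw_0^{-d}
\]
satisfies $\eta|\Omega|<1$ and $\eta\log|A|<\varepsilon$. Put $X=W\cap Y$. Assertions (i), (ii) and (iii) follow from Proposition \ref{p:gluing}, Lemma \ref{l:compact} and Proposition \ref{p:sofic}, since the intersection of two sofic subshifts is sofic.

By Lemma \ref{l:exist} we may fix a scaffold of infinite height. Let $D$ be the union of its dots. By Lemma \ref{l:count}, the set $D$ occupies at most a fraction $\eta$ of each $0$-cube. The tips are at distance greater than $g$ from each other and from $\Z^d\setminus D$. By Lemma \ref{l:family}, every $z\in W$ therefore agrees outside $D$ with a configuration of $W$ certified by this scaffold. In particular, $X$ is nonempty.

Since $\eta|\Omega|<1$, some translate of $\Omega$ avoids $D$, and hence $X|_\Omega=W|_\Omega$. If $Q$ is a cube whose side is a multiple of $w_0$, then
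\[
\bigl|W|_Q\bigr|\leq\bigl|X|_Q\bigr|\cdot|A|^{\eta|Q|}.
\]
So $h(X)\geq h(W)-\eta\log|A|$, and (iv) follows. \qed

\begin{proof}[Proof of Corollary \ref{c:free}]
Apply Theorem \ref{t:main} to $W=\{0,1\}^{\Z^d}$. An equivariant map preserves periods, so the other assertions follow from Proposition \ref{p:sft}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:groups}]
Let $H\cong\Z^2$ be a subgroup of the given group $G$, and let $X\subset\{0,1\}^H$ be as in Corollary \ref{c:free}. Let $\widetilde X$ be the set of $x\in\{0,1\}^G$ such that $(\gamma x)|_H\in X$ for all $\gamma\in G$. Gluing on each left coset of $H$ separately shows that $\widetilde X$ is strongly irreducible. Applying the same construction to a cover of $X$ shows that it is sofic. It has no periodic configuration, because the restriction to $H$ of a periodic configuration is periodic. The product $\widetilde X\times\{0,1\}^G$ has these three properties too.

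Salo \cite[Theorem 1]{salo} proved that if periodic configurations are not dense in a subshift over a finitely generated group, then its product with a nontrivial full shift has an automorphism group which is not residually finite. This completes the proof.
\end{proof}

\section{Proof of Theorem \ref{t:amenable}}\label{s:amenable}

Suppose first that $G$ is virtually cyclic. The finite case is trivial. Otherwise $G$ has a subgroup $H\cong\Z$ of finite index. A strongly irreducible subshift of $A^G$ may be viewed as a strongly irreducible subshift over $H$ with alphabet $A^{H\backslash G}$, with the same periodic configurations. These are dense by \cite[Theorem 1.3]{cc}.

Suppose now that $G$ is not virtually cyclic. It is amenable, so it has one end by Stallings' theorem. Consider the Cayley $2$-complex of a finite presentation of $G$, which is locally finite and simply connected. Let $C^i_c$ be the group of its finitely supported integral $i$-cochains. The sequence
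\[
0\to C^0_c\to C^1_c\to C^2_c
\]
is exact. Indeed, a finitely supported $1$-cocycle is the coboundary of a function on $G$, and since $G$ has one end, this function is constant outside a finite set. The Pontryagin dual of $C_c^i$ is the group $C_i$ of all $i$-chains, of finite or infinite support, with coefficients in $\R/\Z$. Hence the sequence of boundary maps
\begin{equation}\label{e:exact}
C_2\to C_1\to C_0\to0
\end{equation}
is exact.

Fix an irrational number $\theta$. Let $F$ be the set of real $1$-chains $a$ with coefficients in $[0,1]$ such that $\partial a\equiv\theta\pmod 1$ at every vertex. This set is compact and $G$-invariant, and it is nonempty by \eqref{e:exact}. The functions $\partial a-\theta$, for $a\in F$, are integer-valued and uniformly bounded. So they form a nonempty subshift $X$ over a finite alphabet.

The sum of $\partial a$ over a finite set of vertices is at most the number of edges leaving that set, in absolute value. Thus the averages of any $x\in X$ over a F{\o}lner sequence tend to $-\theta$. For a periodic configuration they would tend to a rational number, since F{\o}lner sets are asymptotically equidistributed among the cosets of a normal subgroup of finite index. So $X$ has no periodic configuration.

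It remains to check strong irreducibility. Let $a_1,a_2\in F$. By \eqref{e:exact}, there is $\beta\in C_2$ with $\partial\beta\equiv a_2-a_1\pmod1$. Let $\Omega_1,\Omega_2\subset G$, and let $L_t$ be the set of edges incident to $\Omega_t$. If $\Omega_1$ and $\Omega_2$ are further apart than a constant depending only on the presentation, then $L_1\cap L_2=\varnothing$ and no $2$-cell has an edge in each of $L_1$ and $L_2$.

Let $\beta'$ be the restriction of $\beta$ to the $2$-cells having an edge in $L_2$. Modulo $1$, the chain $a_1+\partial\beta'$ has boundary $\theta$ and agrees with $a_t$ on $L_t$ for $t=1,2$. Lift it to a chain $a$ with coefficients in $[0,1]$ such that $a=a_t$ on $L_t$. Then $a\in F$, and $\partial a-\theta$ agrees with $\partial a_t-\theta$ on $\Omega_t$. \qed

\section{Concluding remarks and open questions}

In the proof of Proposition \ref{p:gluing}, the configurations are kept on $E_1$ and $E_2$, but their scaffolds are modified deep inside these sets. This is why the cover constructed in Section \ref{s:sofic} does not inherit strong irreducibility. By Corollary \ref{c:free}, no other cover can do better. The following problem, recorded in \cite{cc} and \cite{hochman}, is therefore left open by our method.

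\begin{question}
Let $d\geq3$. Does every nonempty strongly irreducible subshift of finite type over $\Z^d$ contain a periodic configuration?
\end{question}

Theorem \ref{t:main} shows that a positive answer could not extend to sofic subshifts, even if one asked for a single nonzero period.

The geometry of $\Z^d$ enters our construction in two places. Lemma \ref{l:count} needs a packing bound that is independent of the scale, and Lemma \ref{l:type} needs slabs in two transverse directions. The proof of Theorem \ref{t:amenable} needs neither, but it excludes only finite orbits and it relies on amenability.

\begin{question}
Which finitely generated groups admit a nonempty free strongly irreducible subshift? Does every one-ended group admit a nonempty strongly irreducible subshift without periodic configurations?
\end{question}

\end{document}
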